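\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\CMreg}{CMreg}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}

\begin{document}

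\title[A linear Noether bound]{A linear Noether bound for Artin--Schelter regular algebras with PI reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Noether bound for the Artin--Schelter regular algebras that specialize to domains finite over their centers. If a finite group of invertible order acts on such an algebra, or a finite group grades it, then the invariant subring has generators and relations in degree at most $C$ times the largest order of an element of the group. The constant $C$ depends only on the AS index. In particular, Noether's original bound holds unless the group has a cyclic subgroup of bounded index. The result extends to a class of Hopf algebras containing the Drinfeld doubles of finite groups of invertible order.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field. For a connected graded algebra $R$, write $\beta(R)$ for the largest degree of a minimal generator and $\beta_2(R)$ for the largest degree of a minimal relation. The model for every degree bound in invariant theory is the following theorem, due to Noether in characteristic zero and to Fleischmann and Fogarty in general.

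\begin{theorem}[\cite{No,Fl,Fo}]
If a finite group $G$ acts linearly on $\Bbbk[x_1,\dots,x_n]$ and $|G|$ is invertible in $\Bbbk$, then $\beta(\Bbbk[x_1,\dots,x_n]^G)\le |G|$.
\end{theorem}

The bound is attained by cyclic groups, and it is far from sharp for most other groups. Domokos and Heged\H{u}s \cite{DH} improved it for non-cyclic groups, and Cziszter and Domokos \cite{CD} determined when half of it is attained. Heged\H{u}s, Mar\'oti and Pyber \cite{HMP} showed that only groups with a cyclic subgroup of bounded index come within a constant factor of it.

In noncommutative invariant theory the polynomial ring is replaced by the following algebras.

\begin{definition}[\cite{AS}]
A connected graded algebra $T$ is \emph{Artin--Schelter regular} (\emph{AS regular}) if it has finite global dimension $d$ and finite Gelfand--Kirillov dimension, and if, on both sides, $\Ext^i_T(\Bbbk,T)$ is zero for $i\ne d$ and is $\Bbbk(\ell)$ for $i=d$. The integer $\ell$ is the \emph{AS index}.
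\end{definition}

For noetherian $T$ one has $\ell=\gldim T-\CMreg(T)$, where $\CMreg$ denotes Castelnuovo--Mumford regularity \cite[Example 2.10]{KWZ}.

Noether's inequality fails for these algebras. For odd $n$, a cyclic group of order $2n$ acts on $\Bbbk_{-1}[x_1,x_2]$ with $\beta=3n$ \cite[Theorem 2.5]{FKMP}. Kirkman, Won and Zhang showed that even a group of order two can require generators of arbitrarily large degree as $T$ varies \cite[Example 3.6]{KWZ}. They then asked the following.

\begin{question}[{\cite[Question 0.4]{KWZ}}]\label{q:KWZ}
Let a semisimple Hopf algebra $H$ act homogeneously on a noetherian AS regular domain $T$. Can $\beta(T^H)$ be bounded in terms of $\dim H$, $\gldim T$ and $\CMreg(T)$?
\end{question}

They obtained bounds when $T^H$ has finite global dimension, and for group actions on $\Bbbk_{-1}[x_1,\dots,x_n]$. They also treated algebras that are finite over an $H$-stable central subalgebra \cite[Proposition 3.11]{KWZ}. That last bound involves the degrees of the central generators, so it is not uniform even for quantum planes at roots of unity. Outside the AS regular setting, Noether bounds were proved by Domokos and Drensky \cite{DD} for relatively free algebras and by Gandini \cite{Ga} for exterior algebras.

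Our aim is a bound that is uniform in $T$ and has the same order of growth as Noether's. It applies to the following algebras, which need not satisfy a polynomial identity and may have trivial center.

\begin{definition}\label{def:PI}
A finitely presented connected graded algebra $A=\Bbbk\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_s)$ \emph{has PI reductions} if the following holds. For every finitely generated subring $\cO\subseteq\Bbbk$ containing the coefficients of the $r_j$, there is a homomorphism from $\cO$ to a field $\Bbbk'$ such that $\Bbbk'\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_s)$ is a domain and a finite module over its center.
\end{definition}

Two presentations of $A$ define isomorphic algebras over a large enough $\cO$, so the condition depends only on $A$. It holds for noetherian PI AS regular algebras, skew polynomial rings, quantum matrices, graded and homogenized enveloping algebras, and all three-dimensional AS regular algebras generated in degree one (Example \ref{ex:PI}). We know of no noetherian AS regular algebra for which it fails.

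For a finite group $G$, let $o(G)$ be the largest order of an element. We treat actions and gradings together.

\begin{hypothesis}\label{hyp}
\begin{enumerate}
\item[(a)] $G$ and $K$ are finite groups, $G$ acts on $K$ by automorphisms, and $|G|$ is invertible in $\Bbbk$.
\item[(b)] $H$ is the semisimple Hopf algebra $(\Bbbk K)^*\rtimes\Bbbk G$, with the tensor product coalgebra structure. We put $o(H)=o(K)\,o(G)$.
\item[(c)] $A$ is a connected graded algebra on which $H$ acts homogeneously. That is, $A=\bigoplus_{\kappa\in K}A^\kappa$ has a $K$-grading compatible with its degree, and $G$ acts by graded automorphisms with $g(A^\kappa)=A^{g\kappa}$.
\end{enumerate}
\end{hypothesis}

Here $A^H$ is the ring of $G$-invariants in the identity component of the $K$-grading, and $o(H)\le\dim H$. The case $K=1$ is a group action and the case $G=1$ is a group grading. The case $K=G$, with the conjugation action, is an action of the Drinfeld double.

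\begin{theorem}[Theorem \ref{thm:regular}]\label{thm:intro}
For every $\ell$ there is a constant $C(\ell)$ with the following property. Let $T$ be a noetherian AS regular algebra of AS index $\ell$ that has PI reductions, and let $(T,H)$ satisfy Hypothesis \ref{hyp}. Then
\[
\beta(T^H)\le C(\ell)\,o(H)\qquad\text{and}\qquad\beta_2(T^H)\le C(\ell)\,o(H).
\]
\end{theorem}

The constant does not depend on the field, the action, or the centers of $T$ and its reductions. Thus, for these algebras and Hopf algebras, Question \ref{q:KWZ} has a positive answer with a bound linear in $\dim H$. Linear growth in $o(H)$ is optimal, and $C(\ell)$ must grow with $\ell$ (Example \ref{ex:sharp}). Since $o(G)$ is usually much smaller than $|G|$, we also recover Noether's inequality itself for most groups.

\begin{corollary}[Corollary \ref{cor:cyclic}]
Let $T$ be as in Theorem \ref{thm:intro}, and let $G$ be a finite group of graded automorphisms of $T$ whose order is invertible in $\Bbbk$. Then $\beta(T^G)\le|G|$ unless $G$ has a cyclic subgroup of index less than $C(\ell)$.
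\end{corollary}

So the failure of Noether's bound found in \cite{FKMP} can only occur for groups that are almost cyclic. The corollary is also an answer to the request in \cite[Question 6.3]{KWZ} for a version of the theorem of Domokos and Heged\H{u}s.

Regularity enters the bound on generators only through the size of a presentation. Say that $A$ has \emph{size at most $N$} if it has at most $N$ minimal generators and $\beta(A),\beta_2(A)\le N$.

\begin{theorem}[Theorem \ref{thm:general}]
For every $N$ there is a constant $C$ such that $\beta(A^H)\le C\,o(H)$ whenever $(A,H)$ satisfies Hypothesis \ref{hyp} and $A$ has size at most $N$ and has PI reductions.
\end{theorem}

These results do not settle Question \ref{q:KWZ} in full. We do not treat arbitrary semisimple Hopf algebras or algebras without PI reductions, and our constants are not explicit.

The difficulty is uniformity. An inequality for one group is an open condition on the algebra, but infinitely many groups occur, and central elements do not lift from a reduction. We show that finitely many open conditions imply the inequalities for all groups at once. The main tool is a rearrangement theorem in the spirit of Steinitz \cite{St}, valid in every noetherian multigraded algebra (Theorem \ref{thm:steinitz}). It says that each homogeneous element is a sum of products whose right factors have bounded degree and nearly the same weight per unit degree.

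Several classical ideas are used along the way. The quadratic estimate in Theorem \ref{thm:steinitz} is that of Blackwell's approachability theorem \cite{Bl}. Lemma \ref{lem:local} is a form of the chamber decomposition for torus quotients \cite{BH}. The rewriting by orbit sums in Theorem \ref{thm:family} is modeled on G\"obel's \cite{Go}. Proposition \ref{prop:types} combines Jordan's theorem with an argument of Borel and Serre \cite{BS}.

Section \ref{sec1} contains preliminaries and examples of PI reductions. The rearrangement theorem is proved in Section \ref{sec2}, and in Section \ref{sec3} it is used to obtain a linear bound on an open subset of a family of algebras. Section \ref{sec4} shows that finitely many families suffice. The main theorems are proved in Section \ref{sec5}, and Section \ref{sec6} lists some questions.

\section{Hilbert ideals and PI reductions}\label{sec1}

We write $A_+$ for the ideal of elements of positive degree. The product of two subspaces is the span of the products of their elements. Under Hypothesis \ref{hyp}, projecting to the identity component and then averaging over $G$ gives a graded $A^H$-bimodule projection $\pi\colon A\to A^H$.

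As in \cite[Definition 1.1]{KWZ}, let $\tau_H(A)$ be the least $n$ such that $A_{\ge n}$ lies in the left Hilbert ideal $AA^H_+$. Define $\tau_H^{\op}(A)$ in the same way from $A^H_+A$. The first two lemmas adapt \cite[Corollary 3.3 and Theorem 5.11(1)]{KWZ} to generators of arbitrary degree.

\begin{lemma}\label{lem:beta}
Assume Hypothesis \ref{hyp}. If $\beta(A)\le N$, then $\beta(A^H)<\tau_H(A)+N$.
\end{lemma}

\begin{proof}
For $n\ge\tau_H(A)+N$ we have $A_n=\sum_{i=1}^NA_iA_{n-i}\subseteq A_+A^H_+$. Applying $\pi$ gives $A^H_n\subseteq A^H_+A^H_+$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $T$ be a noetherian AS regular algebra of AS index $\ell$.
\begin{enumerate}
\item $T$ has size at most $4^\ell$.
\item If $(T,H)$ satisfies Hypothesis \ref{hyp}, then $\beta_2(T^H)\le\tau_H(T)+\tau_H^{\op}(T)+\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of the minimal free resolution of ${}_T\Bbbk$ is a minimal free resolution of $\Bbbk(\ell)_T$. Hence every $\Tor^T_i(\Bbbk,\Bbbk)$ is concentrated in degrees at most $\ell$.

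(1) It remains to count generators. The Hilbert series of $T$ is $1/\prod_j(1-\zeta_jt)$ with at most $\ell$ factors, and $|\zeta_j|\le1$ because $T$ has polynomial growth. So $\dim T_i\le\binom{\ell+i-1}{i}$, and $\dim T_{\le\ell}\le\binom{2\ell}{\ell}\le4^\ell$.

(2) Put $R=T^H$, $J=TR_+$ and $\tau=\tau_H(T)$. We may assume that $\tau$ and $\tau_H^{\op}(T)$ are finite. Choose minimal homogeneous generators $f_j$ of $R$. Their degrees $d_j$ are less than $\tau+\ell$ by Lemma \ref{lem:beta}. They define an exact sequence
\[
0\to U\to\textstyle\bigoplus_jT(-d_j)\to J\to0.
\]
Since $T/J$ is concentrated in degrees less than $\tau$, the space $\Tor_1^T(\Bbbk,J)=\Tor^T_2(\Bbbk,T/J)$ is concentrated in degrees less than $\tau+\ell$. Therefore $U$ is generated over $T$ in degrees less than $\tau+\ell$.

As a left $R$-module, $T$ is generated in degrees less than $\tau_H^{\op}(T)$. So $U$ is generated over $R$ in degrees less than $\tau+\tau_H^{\op}(T)+\ell$. Applied to each coordinate, $\pi$ maps $U$ onto the kernel of $\bigoplus_jR(-d_j)\to R_+$. The minimal generators of this kernel form a basis of $\Tor_2^R(\Bbbk,\Bbbk)$, and the assertion follows.
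\end{proof}

If $\cA$ is an algebra over a commutative ring $\cR$ and $y\in\Spec\cR$, we write $\cA(y)$ for the fiber over the residue field of $y$. Definition \ref{def:PI} will be used through the next lemma.

\begin{lemma}\label{lem:compact}
Let $\cR$ be a finitely generated commutative ring and $\cA$ a finitely presented graded $\cR$-algebra with $\cA_0=\cR$. Let $\mathcal P$ be the set of $y\in\Spec\cR$ such that $\cA(y)$ is a domain, finite over its center. For each $y\in\mathcal P$ choose an open neighborhood $U_y$.

Then there are $y_1,\dots,y_t\in\mathcal P$ such that $\ker\psi\in U_{y_1}\cup\dots\cup U_{y_t}$ for every homomorphism $\psi\colon\cR\to\Bbbk$ for which $\cA\otimes_\cR\Bbbk$ has PI reductions. They can be chosen independently of $\Bbbk$.
\end{lemma}

\begin{proof}
Every subset of a noetherian space is quasi-compact, so finitely many of the $U_y$ cover $\mathcal P$. Given $\psi$, apply Definition \ref{def:PI} with $\cO=\psi(\cR)$, and let $y$ be the kernel of the resulting map $\cR\to\Bbbk'$. Being a domain finite over its center descends along field extensions, so $y\in\mathcal P$. Since $y\supseteq\ker\psi$, every open set containing $y$ contains $\ker\psi$.
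\end{proof}

\begin{example}\label{ex:PI}
The following algebras have PI reductions. In (2)--(4) we invert finitely many elements of $\cO$ if necessary and then pass to a residue field at a maximal ideal, which is a finite field.
\begin{enumerate}
\item A noetherian PI AS regular algebra is a domain and is finite over its center \cite{SZ}. So we may take $\Bbbk'=\Bbbk$.
\item For a skew polynomial ring or a quantum matrix algebra, the parameters become roots of unity. A power of each standard generator is then central.
\item The enveloping algebra of a finite-dimensional Lie algebra in positive characteristic is finite over its center \cite{Ja}, and so is its homogenization. This covers enveloping algebras of finite-dimensional positively graded Lie algebras, and homogenized enveloping algebras.
\item For three-dimensional algebras generated in degree one, regularity is an open condition \cite{ATV1}. Over a finite field the automorphism of the point scheme has finite order. The algebra is then a domain, finite over its center \cite{ATV2}.
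\end{enumerate}
\end{example}

\section{Rearrangement in noetherian multigraded algebras}\label{sec2}

In this section and the next, algebras are over an arbitrary field.

\begin{notation}\label{not:weights}
Let $X$ be a lattice with a homomorphism $\deg\colon X\to\ZZ$, and fix an inner product on $X_{\mathbb R}$. Let $\Xi\subset X$ be a nonempty finite set of elements of positive degree, and let $M$ be the monoid it generates.

If $\deg\nu>0$, put $\bar\nu=\nu/\deg\nu$. Let $\Pi$ be the convex hull of $\{\bar\xi\mid\xi\in\Xi\}$, and let $\rho$ be its diameter. Then $\bar\nu\in\Pi$ for every nonzero $\nu\in M$. For an integer $D$, let $\Phi_D$ be the finite set $\{\gamma\in M\mid1\le\deg\gamma\le D\}$.

Let $B=\bigoplus_{\nu\in M}B_\nu$ be a connected graded algebra generated by finite-dimensional components $B_\xi$, $\xi\in\Xi$. Greek subscripts denote weights and Latin subscripts denote degrees. For $P\subseteq M$ put $B_P=\sum_{\nu\in P}B_\nu$.
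\end{notation}

\begin{definition}
Let $D$ be an integer with $\Xi\subseteq\Phi_D$. We say that $B$ \emph{satisfies} $(\mathrm S_D)$ if, for every partition $\Phi_D=P\sqcup Q$,
\[
B_n\subseteq B_PB+BB_Q\qquad\text{for }1\le n\le2D.
\]
\end{definition}

This condition involves only finitely many degrees. The next proof uses the ascending chain condition on both sides.

\begin{lemma}\label{lem:split}
If $B$ is left and right noetherian, then $B$ satisfies $(\mathrm S_D)$ for some $D$.
\end{lemma}

\begin{proof}
Let $M_+=M\setminus\{0\}$, and consider any partition $M_+=P\sqcup Q$. The right ideal $B_PB$ and the left ideal $BB_Q$ are finitely generated, and their sum is $B_+$. So there are finite sets $P_0\subseteq P$ and $Q_0\subseteq Q$ with
\[
B_+=B_{P_0}B+BB_{Q_0}.
\]
The subsets of $M_+$ that contain $P_0$ and miss $Q_0$ form an open neighborhood of $P$ in the compact space $\{0,1\}^{M_+}$. Choose a finite cover by such neighborhoods, and choose $D$ so that $\Phi_D$ contains $\Xi$ and all the sets $P_0,Q_0$ that occur in the cover.

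If now $\Phi_D=P\sqcup Q$, then $P$ lies in a member of the cover. For that member $P_0\subseteq P$ and $Q_0\subseteq Q$, as required.
\end{proof}

Although $(\mathrm S_D)$ is a condition in bounded degree, it has consequences in every degree.

\begin{lemma}\label{lem:half}
Suppose that $B$ satisfies $(\mathrm S_D)$. Let $h$ be a linear form on $X_{\mathbb R}$, and let $\nu\in M$ be nonzero with $h(\nu)\ge0$. Then
\[
B_\nu=\sum_{\gamma\in\Phi_D,\ h(\gamma)\ge0}B_\gamma B_{\nu-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $P=\{\gamma\in\Phi_D\mid h(\gamma)\ge0\}$ and $Q=\Phi_D\setminus P$. A \emph{word} is a sequence $w=(\gamma_1,\dots,\gamma_s)$ in $\Phi_D$. Its weight is $\sum\gamma_i$, and we put $B[w]=B_{\gamma_1}\cdots B_{\gamma_s}$. There are finitely many words of a given weight $\mu$, and the corresponding spaces $B[w]$ span $B_\mu$. Call a word \emph{sorted} if all its letters from $P$ precede all its letters from $Q$.

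We claim that $B_\mu$ is spanned by the spaces $B[w]$ with $w$ sorted. If $\deg\mu\le2D$, this follows from $(\mathrm S_D)$ by induction on the degree. Indeed, a sorted word stays sorted when a letter from $P$ is added on the left or a letter from $Q$ is added on the right.

For general $\mu$, let $h'=h+\epsilon\deg$, with $\epsilon>0$ so small that $h'$ is negative on $Q$. Then $h'$ is positive on $P$. Let $\eta>0$ be the minimum of $|h'|$ on $\Phi_D$, and choose $t>1$ with $t^\eta>2D$. The \emph{heights} of a word are the numbers $a_j=h'(\gamma_1+\dots+\gamma_j)$ for $0\le j\le s$. Put
\[
\phi(w)=\sum_{j=1}^{s-1}t^{-a_j}.
\]

If $w$ is not sorted, there is a $j$ with $\gamma_j\in Q$ and $\gamma_{j+1}\in P$. Then $a_{j-1}$ and $a_{j+1}$ are both at least $a_j+\eta$. Since $\deg(\gamma_j+\gamma_{j+1})\le2D$, the space $B[w]$ lies in a sum of spaces $B[w']$, where $w'$ is obtained by replacing these two letters with a sorted word of the same weight.

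Along the inserted word the heights first rise and then fall. So there are fewer than $2D$ new heights, and each is at least $\min(a_{j-1},a_{j+1})\ge a_j+\eta$. Thus
\[
\phi(w')\le\phi(w)-t^{-a_j}+2Dt^{-a_j-\eta}<\phi(w).
\]
As there are finitely many words of weight $\mu$, induction on $\phi$ proves the claim.

Finally, a sorted word of weight $\nu$ begins with a letter from $P$. Otherwise all its letters would lie in $Q$, and we would have $h(\nu)<0$.
\end{proof}

\begin{theorem}\label{thm:steinitz}
Suppose that $B$ satisfies $(\mathrm S_D)$. Let $n\ge1$, and let $\nu\in M$ have degree at least $n$. Then $B_\nu=\sum_\mu B_{\nu-\mu}B_\mu$, where $\mu$ runs over the elements of $M$ with
\[
n\le\deg\mu<n+D\qquad\text{and}\qquad|\bar\mu-\bar\nu|\le\rho D\sqrt{2/n}.
\]
In particular, every noetherian $B$ has this property for some $D$.
\end{theorem}

\begin{proof}
We start from $\mu=\nu$ and remove left factors one at a time. Suppose that $\deg\mu\ge n+D$. The linear form
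\[
h(\gamma)=\langle\gamma-(\deg\gamma)\bar\mu,\ \bar\mu-\bar\nu\rangle
\]
vanishes at $\mu$. By Lemma \ref{lem:half}, $B_\mu$ is a sum of spaces $B_\gamma B_{\mu'}$, where $\gamma\in\Phi_D$, $\mu'=\mu-\gamma\in M$ and $\langle\bar\gamma-\bar\mu,\bar\mu-\bar\nu\rangle\ge0$. For each such term, $\deg\mu'\ge n$ and
\[
\bar\mu'=\bar\mu-\frac{\deg\gamma}{\deg\mu'}\,(\bar\gamma-\bar\mu).
\]
Expanding the square and dropping the nonpositive cross term gives
\[
|\bar\mu'-\bar\nu|^2\le|\bar\mu-\bar\nu|^2+\frac{\rho^2D^2}{(\deg\mu')^2}.
\]
Repeat this until the degree of the right factor is less than $n+D$. The degrees $\deg\mu'$ met on the way are distinct integers, each at least $n$. So the total error is at most $\rho^2D^2\sum_{j\ge n}j^{-2}\le2\rho^2D^2/n$. The last assertion follows from Lemma \ref{lem:split}.
\end{proof}

\section{A linear bound in families}\label{sec3}

\begin{notation}\label{not:F}
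Keep Notation \ref{not:weights}. Let $F$ be a finite group acting on $X$ and preserving $\deg$, $\Xi$ and the inner product. Assume that $|F|$ is invertible in the base field, and that $F$ acts on $B$ by automorphisms with $f(B_\nu)=B_{f\nu}$. For $u\in\Pi$, let $F_u$ be the stabilizer of $u$. For $m\ge1$, put
\[
B^{[m]}=\Bigl(\bigoplus_{\nu\in mX}B_\nu\Bigr)^F,
\]
and let $\tau_m(B)$ be the least $n$ with $B_{\ge n}\subseteq BB^{[m]}_+$.
\end{notation}

We first show that, in an algebra finite over its center, elements of large weight near a given direction have right factors of a single weight. Recall that the center of such an algebra $B$ is finitely generated, by the Artin--Tate lemma. In particular $B$ is noetherian.

\begin{lemma}\label{lem:local}
Suppose that $B$ is finite over its center, and let $u\in\Pi$. There are an $F_u$-fixed element $\lambda\in X$ of positive degree with $\bar\lambda\in\Pi$, real numbers $\epsilon,\eta>0$, and an integer $n$, such that the following hold.
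\begin{enumerate}
\item[(a)] $\langle v,\lambda-f\lambda\rangle\ge\eta$ whenever $|v-u|\le3\epsilon$ and $f\in F\setminus F_u$.
\item[(b)] $B_\nu=B_{\nu-\lambda}(B_\lambda)^{F_u}$ whenever $\nu\in M$, $\deg\nu\ge n$ and $|\bar\nu-u|\le3\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center $Z$ is $X$-graded and $F$-stable. Choose homogeneous generators $z_1,\dots,z_t$ of $Z$, of nonzero weights $\gamma_1,\dots,\gamma_t$, and finitely many homogeneous $b_j$ with $B=\sum_jb_jZ$. For $I\subseteq\{1,\dots,t\}$, let $\Pi_I$ be the convex hull of $\{\bar\gamma_i\mid i\in I\}$. Call $I$ \emph{good} if $u\in\Pi_I$.

The $F_u$-fixed points of $\Pi$ that lie in $\Pi_I$ for every good $I$ form a rational polytope containing $u$. For $f\notin F_u$ we have $\langle u,u-fu\rangle=\frac12|u-fu|^2>0$. So the polytope contains a rational point $u'$ with $\langle u,u'-fu'\rangle>0$ for all $f\notin F_u$. Choose a positive multiple $\lambda_0\in X$ of $u'$ that lies in $\sum_{i\in I}\mathbb N\gamma_i$ for every good $I$. Put $q=|F_u|$ and $\lambda=q!\,\lambda_0$. Then (a) holds for all sufficiently small $\epsilon$ and $\eta$.

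Let $\mathfrak a$ be the ideal of $Z$ generated by $(Z_\lambda)^{F_u}$. For good $I$, choose a monomial $w$ of weight $\lambda_0$ in the $z_i$ with $i\in I$. It is a root of
\[
\prod_{f\in F_u}(x-f(w))=x^q+c_1x^{q-1}+\dots+c_q,\qquad c_j\in(Z_{j\lambda_0})^{F_u}.
\]
Since $c_j^{q!/j}\in\mathfrak a$, a power of $w$ lies in $\mathfrak a$. Hence there is an $r\ge1$ such that $\prod_{i\in I}z_i^r\in\mathfrak a$ for every good $I$.

The space $B_\nu$ is spanned by elements $b=b_jz_1^{a_1}\cdots z_t^{a_t}$. For such an element let $I=\{i\mid a_i\ge r\}$. Then $\nu-\sum_{i\in I}a_i\gamma_i$ lies in $M$, and its degree is bounded by a constant $c$. If $\deg\nu>c$, then $I$ is nonempty and the distance from $\bar\nu$ to $\Pi_I$ is at most $\rho c/\deg\nu$.

Shrink $\epsilon$ so that every nonempty $\Pi_I$ not containing $u$ has distance more than $4\epsilon$ from $u$, and take $n>\max(c,\rho c/\epsilon)$. For $\nu$ as in (b), the set $I$ must then be good. So $b\in B\mathfrak a$, which proves (b).
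\end{proof}

We now spread this out, using Theorem \ref{thm:steinitz} in place of the center. Let $\cR$ be a commutative noetherian ring in which $|F|$ is invertible. By a \emph{family} we mean an $M$-graded $\cR$-algebra $\cB$ with $\cB_0=\cR$, generated by finitely generated $\cR$-modules $\cB_\xi$ for $\xi\in\Xi$, on which $F$ acts with $f(\cB_\nu)=\cB_{f\nu}$. No flatness is assumed.

\begin{theorem}\label{thm:family}
Let $\cB$ be a family, and let $y\in\Spec\cR$ be such that $\cB(y)$ is finite over its center. Then there are an open neighborhood $U$ of $y$ and a constant $C$ such that
\[
\tau_m(\cB\otimes_\cR L)\le Cm\qquad\text{for all }m\ge1
\]
whenever $\cR\to L$ is a homomorphism to a field whose kernel lies in $U$.
\end{theorem}

\begin{proof}
\emph{Step 1: finitely many open conditions.} By Lemma \ref{lem:split}, $\cB(y)$ satisfies $(\mathrm S_D)$ for some $D$. Apply Lemma \ref{lem:local} to $\cB(y)$ at each $u\in\Pi$, obtaining $\lambda_u,\epsilon_u,\eta_u,n_u$. By compactness there is a finite set $\Sigma\subseteq\Pi$ such that the open balls of radius $\epsilon_u$ about the points $u\in\Sigma$ cover $\Pi$. Fix $n\ge1$ with $n\ge n_u$ and $\rho D\sqrt{2/n}\le\epsilon_u$ for all $u\in\Sigma$.

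Consider the following two conditions on $B=\cB\otimes_\cR L$.
\begin{enumerate}
\item[(i)] $B$ satisfies $(\mathrm S_D)$.
\item[(ii)] $B_\mu=B_{\mu-\lambda_u}(B_{\lambda_u})^{F_u}$ whenever $u\in\Sigma$, $\mu\in M$, $n\le\deg\mu<n+D$ and $|\bar\mu-u|\le3\epsilon_u$.
\end{enumerate}
The $F_u$-invariants are the image of an averaging operator, so they commute with base change. Therefore (i) and (ii) say that finitely many finitely generated $\cR$-modules vanish after tensoring with $L$. They hold for $\cB(y)$. By Nakayama's lemma they hold on an open neighborhood $U$ of $y$. For the rest of the proof let $B$ be any algebra satisfying (i) and (ii).

\emph{Step 2: from bounded degree to all degrees.} Let $u\in\Sigma$, and let $\nu\in M$ satisfy $\deg\nu\ge n$ and $|\bar\nu-u|\le2\epsilon_u$. By (i) and Theorem \ref{thm:steinitz}, $B_\nu$ is a sum of spaces $B_{\nu-\mu}B_\mu$ with $\mu$ as in (ii). Hence
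\begin{equation}\label{eq:peel}
B_\nu=B_{\nu-\lambda_u}(B_{\lambda_u})^{F_u}.\tag{E3.3.1}
\end{equation}

\emph{Step 3: right factors with weight in $mX$.} Choose $C$ so large that, for all $u\in\Sigma$ and $f\in F$,
\[
C\ge n+\deg\lambda_u,\qquad\frac{\rho\deg\lambda_u}{C-\deg\lambda_u}\le\epsilon_u,\qquad2C\eta_u>|\lambda_u-f\lambda_u|^2.
\]
Let $m\ge1$, and let $\nu\in M$ have degree at least $Cm$. Choose $u\in\Sigma$ with $|\bar\nu-u|<\epsilon_u$, and write $\lambda=\lambda_u$. For $0\le j<m$, the weight $\nu_j=\nu-j\lambda$ has degree at least $(C-\deg\lambda)m\ge n$, and
\[
|\bar\nu_j-\bar\nu|=\frac{j\deg\lambda}{\deg\nu_j}\,|\bar\nu-\bar\lambda|\le\epsilon_u.
\]
So \eqref{eq:peel} applies to every $\nu_j$ that lies in $M$, and $B_{\nu_j}=0$ for the others. Applying it $m$ times gives
\begin{equation}\label{eq:m}
B_\nu=B_{\nu-m\lambda}(B_{m\lambda})^{F_u}.\tag{E3.3.2}
\end{equation}

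\emph{Step 4: descent on the length of the weight.} Let $J=BB^{[m]}_+$. If $a\in(B_{m\lambda})^{F_u}$, then the sum of the elements $f(a)$ over the cosets $fF_u$ lies in $B^{[m]}_+$. Together with \eqref{eq:m}, this shows that
\[
B_\nu\subseteq J+\sum_{f\in F\setminus F_u}B_{\nu-m(\lambda-f\lambda)}.
\]
The weights on the right have the same degree as $\nu$. They are also shorter than $\nu$. Indeed, with $\delta=\lambda-f\lambda$, Lemma \ref{lem:local}(a) gives
\[
|\nu-m\delta|^2=|\nu|^2-2m(\deg\nu)\langle\bar\nu,\delta\rangle+m^2|\delta|^2\le|\nu|^2-m^2(2C\eta_u-|\delta|^2)<|\nu|^2.
\]
Only finitely many elements of $M$ have a given degree. By induction on $|\nu|$, we conclude that $B_\nu\subseteq J$ whenever $\deg\nu\ge Cm$.
\end{proof}

\section{Reduction to finitely many types}\label{sec4}

The groups in Hypothesis \ref{hyp} may be arbitrarily large. In this section we show that, for algebras of bounded size, their unbounded part can be recorded in the integer $m$ of Notation \ref{not:F}.

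\begin{definition}\label{def:type}
Fix $N$. A \emph{type} consists of:
\begin{enumerate}
\item[(a)] a group $\Gamma$ with a homomorphism $\deg\colon\Gamma\to\ZZ$;
\item[(b)] a list $\xi_1,\dots,\xi_n$ of generators of $\Gamma$ of positive degree, possibly with repetitions;
\item[(c)] a finite group $F$ acting on $\Gamma$ and preserving $\deg$ and the set $\{\xi_1,\dots,\xi_n\}$.
\end{enumerate}
An \emph{algebra of this type}, over a field $L$ in which $|F|$ is invertible, is a $\Gamma$-graded algebra $A=L\langle x_1,\dots,x_n\rangle/I$ with $x_i$ of weight $\xi_i$. We require that $F$ act linearly on the span of the $x_i$, sending weight $\gamma$ to weight $f\gamma$. We also require that $I$ be $F$-stable and generated by $\Gamma$-homogeneous elements of $(x_1,\dots,x_n)^2$ of degree at most $N$.
\end{definition}

For a subgroup $X\le\Gamma$, put $A_X=\bigoplus_{\nu\in X}A_\nu$. We write abelian subgroups additively.

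We use Jordan's theorem in the following form. There is a number $J(N)$ such that every finite subgroup of $GL_n(\Bbbk)$, with $n\le N$ and of order invertible in $\Bbbk$, has an abelian normal subgroup of index at most $J(N)$. See \cite[(36.13)]{CR} for characteristic zero. The general case follows by lifting the representation \cite[\S15.5]{Se}.

\begin{proposition}\label{prop:types}
For every $N$ there are a finite set of types and an integer $s_0$ with the following property. Suppose that $(A,H)$ satisfies Hypothesis \ref{hyp} and that $A$ has size at most $N$. Then $A$ is an algebra of one of these types, and for every $F$-stable abelian subgroup $X\le\Gamma$ there is a positive integer $m\le s_0\,o(H)$ such that
\[
(A_{mX})^F\subseteq A^H.
\]
\end{proposition}

\begin{proof}
Choose an $H$-stable graded complement $V$ of $A_+^2$ in $A_+$. Then $\dim V\le N$ and $A=\Bbbk\langle V\rangle/I$, where $I\subseteq(V)^2$ is $H$-stable and generated in degrees at most $N$. Replace $K$ by the subgroup generated by the $K$-degrees occurring in $V$. The kernel of $G\to GL(V)$ then acts trivially on $K$, so we may assume that $G\subseteq GL(V)$. These changes preserve $A^H$ and do not increase $o(H)$.

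\emph{The group $\Gamma$.} The group $G$ permutes the at most $N$ elements of $K$ that occur in $V$. So $G$ has an abelian normal subgroup $G_0$ of index at most $N!\,J(N)$ that acts trivially on $K$. The algebra $\Bbbk\langle V\rangle$ is graded by the group $\ZZ\times K\times\Hom(G_0,\Bbbk^\times)$, and $I$ is homogeneous. Let $\Omega$ be the set of elements of this group that occur in $V$.

Define $\Gamma$ to have generators $\xi_\omega$ for $\omega\in\Omega$, and a relation $w=w'$ whenever $w$ and $w'$ are positive words of degree at most $N$ with the same image in $\ZZ\times K\times\Hom(G_0,\Bbbk^\times)$. Only finitely many presentations arise in this way. By construction $I_{\le N}$ is $\Gamma$-graded, so $A$ is $\Gamma$-graded. There are homomorphisms $\deg\colon\Gamma\to\ZZ$ and $p\colon\Gamma\to K$ that recover the given gradings. The group $G$ permutes $\Omega$ and the defining relations. Hence it acts on $\Gamma$, with $g(A_\gamma)=A_{g\gamma}$.

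\emph{The torus.} Let $Y$ be the abelianization of $\Gamma$, and put
\[
\TT=\Hom(Y/Y_{\mathrm{tors}},\Bbbk^\times)\cong(\Bbbk^\times)^r,\qquad r\le N.
\]
This torus acts on $A$ through the grading. It embeds in $GL(V)$ and is normalized by $G$. An element of $G_0$ acts through a character of $Y$, and it lies in $\TT$ if that character is trivial on $Y_{\mathrm{tors}}$. Therefore
\[
s:=[G:G\cap\TT]\le N!\,J(N)\,|Y_{\mathrm{tors}}|,
\]
which is bounded by some $s_0$ depending only on $N$. The group $\TT G$ acts on $\Gamma$ with $\TT$ acting trivially, because elements of $G\cap\TT$ preserve each of the nonzero spaces $A_{\xi_\omega}$.

\emph{The group $F$.} Choose representatives $g_1,\dots,g_s\in G$ of the cosets of $\TT$ in $\TT G$. For $x\in\TT G$ write $xg_i=t_i(x)g_{x(i)}$ with $t_i(x)\in\TT$, and put $\varphi(x)=\prod_it_i(x)$. Then
\[
\varphi(xy)=\varphi(x)\cdot x\varphi(y)x^{-1},\qquad\varphi(t)=t^s\quad(t\in\TT),\qquad\varphi(G)\subseteq G\cap\TT.
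\]
So $F=\{x\mid\varphi(x)=1\}$ is a subgroup, and $F\cap\TT$ is the $s$-torsion subgroup of $\TT$. Hence $|F|$ divides $s^{r+1}$. This number is bounded in terms of $N$, and it is invertible in $\Bbbk$ because $s$ divides $|G|$. Choosing a $\Gamma$-homogeneous basis of $V$ makes $A$ an algebra of one of finitely many types.

\emph{The integer $m$.} Let $e$ be the exponent of $G\cap\TT$, and let $e'$ be the exponent of $p(X)$. Both groups are finite and abelian, so $e\le o(G)$ and $e'\le o(K)$. Put $m=see'$.

Given $g\in G$, choose $t\in\TT$ with $t^s=\varphi(g)$. Then $t^{-1}g\in F$ and $t^{se}=1$. So $t$ acts trivially on $A_{mX}$, and $g=t\,(t^{-1}g)$ fixes every element of $(A_{mX})^F$. Also $p$ is trivial on $mX$. Thus $(A_{mX})^F\subseteq A^H$.
\end{proof}

The group $\Gamma$ need not be abelian. A single fiber that is a domain finite over its center forces it to be virtually abelian. The last paragraph of the next proof is the argument of Dietzmann's lemma from group theory.

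\begin{lemma}\label{lem:virtual}
Let $A$ be an algebra of a given type over any field, and suppose that $A$ is a domain, finite over its center. Then $\Gamma$ has an $F$-stable free abelian subgroup $X$ of finite index such that $A_X$ is finite over its center and $A$ is a finitely generated right $A_X$-module.
\end{lemma}

\begin{proof}
The generators $x_i$ are nonzero and $A$ is a domain. So the set $S$ of weights occurring in $A$ is a submonoid that generates $\Gamma$.

Choose finitely many generators of the center $Z$, each homogeneous of positive degree. Let $E$ be the finite set of their nonzero $\Gamma$-homogeneous components, and let $\Sigma$ be the set of weights of the elements of $E$. If $z=\sum_\gamma z_\gamma$ is central and $a\in A_\delta$, comparing weights in $az=za$ gives
\begin{equation}\label{eq:conj}
az_\gamma=z_{\delta\gamma\delta^{-1}}\,a.\tag{E4.3.1}
\end{equation}
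Since $A$ is a domain, conjugation by any $\delta\in S$ permutes the finite set $\Sigma$. So the subgroup $\Delta$ generated by $\Sigma$ is normal in $\Gamma$, and the centralizer $\Gamma_0$ of $\Sigma$ has finite index.

As $A$ is finite over $Z\subseteq A_\Delta$, the image of $S$ in $\Gamma/\Delta$ is a finite submonoid. It is therefore a subgroup, and hence all of $\Gamma/\Delta$. Thus $\Gamma_0\cap\Delta$ is an abelian subgroup of finite index in the finitely generated group $\Gamma$. Choose a torsion-free subgroup $X$ of finite index in $\Gamma_0\cap\Delta$ that is normal in $\Gamma$ and $F$-stable, and put $e=[\Gamma:X]$. By \eqref{eq:conj}, the elements $w^e$ with $w\in E$ are central elements of $A_X$. Let $Z'$ be the commutative algebra that they generate.

Again by \eqref{eq:conj}, for $w,w'\in E$ there is a $w''\in E$ with $ww'=w''w$. So in a product of elements of $E$, a factor can be moved to the right, at the cost of replacing the factors it passes by other elements of $E$. A product of more than $(e-1)|E|$ factors contains some $w$ at least $e$ times. Moving these occurrences, the rightmost one first, rewrites it as a shorter product followed by $w^e$. Hence the algebra generated by $E$ is a finitely generated right $Z'$-module. This algebra contains $Z$, so $A$ is a finitely generated right $Z'$-module. Since $Z'$ is noetherian, so is $A_X$, and both assertions follow.
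\end{proof}

\section{Bounds on $\beta(A^H)$ and $\beta_2(T^H)$}\label{sec5}

\begin{theorem}\label{thm:general}
For every $N$ there is a constant $C$ with the following property. If $(A,H)$ satisfies Hypothesis \ref{hyp}, and $A$ has size at most $N$ and has PI reductions, then $\tau_H(A)$, $\tau^{\op}_H(A)$ and $\beta(A^H)$ are all at most $C\,o(H)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:beta}, and by passing to the opposite algebra, it suffices to bound $\tau_H(A)$. We may assume that $A\ne\Bbbk$. It also suffices to treat one of the finitely many types given by Proposition \ref{prop:types}.

\emph{Step 1: a universal algebra.} Let $\cR$ be the finitely generated commutative $\ZZ[1/|F|]$-algebra with the following generators.
\begin{enumerate}
\item[(a)] The entries of $n\times n$ matrices indexed by $F$. These are subject to the equations saying that they define a representation of $F$ on the span of the $x_i$ that sends weight $\gamma$ to weight $f\gamma$.
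\item[(b)] For each weight $\gamma$ of degree at most $N$, the coefficients of $k_\gamma$ generic linear combinations of the $k_\gamma$ monomials that have weight $\gamma$ and length at least two.
\end{enumerate}
Let $\cA$ be the quotient of $\cR\langle x_1,\dots,x_n\rangle$ by the ideal generated by the $F$-orbits of the elements in (b). Every fiber of $\cA$ is an algebra of the given type. Conversely, every algebra of that type over $\Bbbk$ equals $\cA\otimes_\cR\Bbbk$ for some $\psi\colon\cR\to\Bbbk$.

By Lemma \ref{lem:compact}, it is now enough to prove the following statement. Let $y\in\Spec\cR$ be such that $\cA(y)$ is a domain, finite over its center. Then there are an open neighborhood $U_y$ of $y$ and a constant $C_y$ such that $\tau_H(A)\le C_y\,o(H)$ for all our pairs $(A,H)$ with $\ker\psi\in U_y$.

\emph{Step 2: passing to a lattice.} Apply Lemma \ref{lem:virtual} to $\cA(y)$ to obtain $X$, and put $\cB=\cA_X$. The formation of $\cB$ commutes with base change. Since $\cA(y)$ is a finitely generated right $\cB(y)$-module, there is a $c\ge1$ such that $\cA(y)_j\subseteq\cA(y)\cB(y)_+$ for all $j\ge c$.

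By Nakayama's lemma, after inverting an element of $\cR$ outside $y$ we have $\cA_j\subseteq\cA\cB_+$ for $c\le j<c+N$. As $\cA$ is generated in degrees at most $N$, this inclusion then holds for all $j\ge c$. It follows that
\begin{equation}\label{eq:finite}
\cA=\cA_{<c}\,\cB.\tag{E5.1.1}
\end{equation}
Moreover $\cA_j\subseteq\cA_+\cB_+$ for $j\ge c+N$. Taking components with weight in $X$ shows that $\cB$ is generated in degrees less than $c+N$.

Let $\Xi$ be the set of elements of $X$ that are nonempty products of the $\xi_i$ and have degree less than $c+N$. This set is finite and $F$-stable, and it is nonempty once $c$ is large enough. With an $F$-invariant inner product on $X_{\mathbb R}$, the algebra $\cB$ is a family in the sense of Section \ref{sec3}.

\emph{Step 3: the bound.} The fiber $\cB(y)$ is finite over its center, so Theorem \ref{thm:family} provides a neighborhood $U_y$ and a constant $C'$. Suppose that $\ker\psi\in U_y$, and put $B=A_X$. Proposition \ref{prop:types} gives an $m\le s_0\,o(H)$ with $B^{[m]}\subseteq A^H$. For $j\ge c+C'm$, \eqref{eq:finite} gives
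\[
A_j\subseteq A_{<c}\,B_{\ge C'm}\subseteq AB^{[m]}_+\subseteq AA^H_+.
\]
Hence $\tau_H(A)\le(c+C's_0)\,o(H)$.
\end{proof}

\begin{theorem}\label{thm:regular}
For every $\ell$ there is a constant $C(\ell)$ such that $\beta(T^H)$ and $\beta_2(T^H)$ are at most $C(\ell)\,o(H)$ whenever $T$ is a noetherian AS regular algebra of AS index $\ell$ with PI reductions and $(T,H)$ satisfies Hypothesis \ref{hyp}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:regular}(1), Theorem \ref{thm:general} applies with $N=4^\ell$. If $C$ is its constant, then Lemma \ref{lem:regular}(2) shows that we may take $C(\ell)=2C+\ell$.
\end{proof}

\begin{corollary}\label{cor:cyclic}
In the situation of Theorem \ref{thm:regular}, we have $\beta(T^H)\le\dim H$ unless $G$ and $K$ both have cyclic subgroups of index less than $C(\ell)$.
\end{corollary}

\begin{proof}
If $\beta(T^H)>\dim H=|G|\,|K|$, then
\[
\frac{|G|}{o(G)}\cdot\frac{|K|}{o(K)}<C(\ell).\qedhere
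\]
\end{proof}

The last example shows that the form of Theorem \ref{thm:regular} cannot be improved.

\begin{example}\label{ex:sharp}
\begin{enumerate}
\item Let $G$ be the group of $m$th roots of unity, acting by scalars on a domain $T\neq\Bbbk$ generated in degree one. Then $\beta(T^G)=m=o(G)$. So linear growth is optimal for every such $T$.
\item The algebras of \cite[Example 3.6]{KWZ} are enveloping algebras of finite-dimensional graded Lie algebras, so they have PI reductions. They carry actions of a group of order two with $\beta(T^G)$ unbounded. Hence $C(\ell)$ cannot be replaced by an absolute constant.
\item The cyclic groups of \cite[Theorem 2.5]{FKMP} have $\beta(T^G)=\frac32|G|$ with $\ell=2$. So the exceptions in Corollary \ref{cor:cyclic} do occur, and they occur in arbitrarily large order.
\item The order of $G$ must be invertible. In characteristic $p$, let the additive group $G=\mathbb F_q$ act on $\Bbbk[x,y]$ by $x\mapsto x$ and $y\mapsto y+ax$. The invariant subring is $\Bbbk[x,y^q-x^{q-1}y]$, so $\beta=q$, whereas $o(G)=p$.
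\end{enumerate}
\end{example}

\section{Further questions}\label{sec6}

Section \ref{sec2} applies to all noetherian multigraded algebras. Finiteness over the center was used beyond this only in Lemmas \ref{lem:local} and \ref{lem:virtual}.

\begin{question}
Does Theorem \ref{thm:regular} hold for every noetherian AS regular algebra? In particular, does the conclusion of Lemma \ref{lem:local} hold for every noetherian AS regular algebra?
\end{question}

The form of $H$ was used mainly in Proposition \ref{prop:types}, where Jordan's theorem reduces the problem to a torus and a group of bounded order.

\begin{question}
Is there a constant $C(\ell)$ such that $\beta(T^H)\le C(\ell)\dim H$ for all semisimple Hopf algebras $H$?
\end{question}

Our constants come from compactness arguments, and the proof gives no estimate for them.

\begin{question}
How fast does the best constant $C(\ell)$ grow? Is $\beta(T^G)\le\ell\,|G|$ for every finite group $G$ of invertible order?
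\end{question}

\end{document}
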